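\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rd}{\mathbf{R}^d}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Fractional Schr\"odinger operators with signed potentials]{The first eigenfunction and intrinsic ultracontractivity for fractional Schr\"odinger operators with potentials of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $H=(-\Delta)^{\alpha/2}+q$, $\alpha\in(0,2)$, on $\Rd$ or on an unbounded open subset, for any real, locally bounded $q$ such that $H$ is bounded below. We show that the Kaleta--Kulczycki estimate of the first eigenfunction holds whenever the first eigenvalue is isolated. No growth, Kato class or relative form bound is assumed. At the length scale set by the spectral gap the constants depend only on $d$ and $\alpha$. We also characterize intrinsic ultracontractivity in this generality. Under a sharp Dini condition it holds iff the bottom of the spectrum in $B(x,1)$ grows faster than $\log|x|$. The proofs rest on an estimate of $q$-harmonic functions for signed $q$, whose constant can be chosen independently of the set and the potential iff $d+\alpha<3$.
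\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our purpose is to estimate the first eigenfunction of a fractional Schr\"odinger operator, and to decide when its Feynman-Kac semigroup is intrinsically ultracontractive, with no assumption on the sign or the growth of the potential. The methods are variational.

Fix $d\ge1$ and $\alpha\in(0,2)$. Let $X_t$ be the stable process in $\Rd$ with generator $-(-\Delta)^{\alpha/2}$ and L\'evy density $\nu(x)=\cA|x|^{-d-\alpha}$. Put
\[
\cE(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))\nu(x-y)\,dx\,dy,\qquad
Q(f,g)=\cE(f,g)+\int qfg,
\]
and $Q(f)=Q(f,f)$. \emph{Throughout the paper $\Omega\subseteq\Rd$ is an unbounded open set, $q\in L^\infty_{\rm loc}(\Omega)$ is real, and $Q$ is bounded below on $C_c^\infty(\Omega)$.} The main cases are $\Omega=\Rd$ and the complement of the set of singular points of $q$. For an open set $D\subseteq\Omega$ let $H_D$ be the Friedrichs extension in $L^2(D)$ of $(-\Delta)^{\alpha/2}+q$ on $C_c^\infty(D)$. The semigroup $T^D_t=e^{-tH_D}$ is given by
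\begin{equation}\label{eq:FK}
T^D_tf(x)=\ex^x[t<\tau_D;\,e_q(t)f(X_t)],\qquad e_q(t)=\exp\Big(-\int_0^tq(X_s)\,ds\Big),
\end{equation}
where $\tau_D$ is the exit time of $D$. We write $H=H_\Omega$, $T_t=T_t^\Omega$ and
\[
\lambda_1=\inf\spec H,\qquad \mu(U)=\inf\spec H_{\Omega\cap U},\qquad \mu(x,r)=\mu(B(x,r)),
\]
with $\mu(U)=\infty$ if $\Omega\cap U=\emptyset$. If $\lambda_1$ is an eigenvalue, it is simple and has a positive eigenfunction $\varphi_1$ with $\|\varphi_1\|_2=1$. For bounded $D$ and $\lambda<\mu(D)$ let
\[
v_D^\lambda(x)=(H_D-\lambda)^{-1}1(x)=\ex^x\Big[\int_0^{\tau_D}e^{\lambda t}e_q(t)\,dt\Big].
\]
We always use the continuous versions of these functions, see Section 2. Following Davies and Simon \cite{DS}, we call $(T_t)$ \emph{intrinsically ultracontractive} (IU) if $|T_tf|\le C_{q,t}\|f\|_2\,\varphi_1$ for all $t>0$ and $f\in L^2(\Omega)$. Equivalently, the kernel of each $T_t$ is bounded by a multiple of $\varphi_1(x)\varphi_1(y)$.

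The work closest to ours is that of Kaleta and Kulczycki \cite{KK}. For $\Omega=\Rd$, $q\ge0$ and $q(x)\to\infty$ as $|x|\to\infty$ they proved that
\begin{equation}\label{eq:KK}
\frac{C_q^{-1}\,v^0_{B(x,1)}(x)}{(1+|x|)^{d+\alpha}}\le\varphi_1(x)\le\frac{C_q\,v^0_{B(x,1)}(x)}{(1+|x|)^{d+\alpha}},\qquad x\in\Rd .
\end{equation}
They also gave conditions equivalent to IU, which reduce to $q(x)/\log|x|\to\infty$ when $q$ is comparable on unit balls. Their approach follows Kwa\'snicki \cite{Kw}, who treated $q=0$ on unbounded open sets. Kaleta and L\H{o}rinczi extended these results to confining Kato-decomposable potentials and to other L\'evy processes \cite{KL1,KL2}, and estimated eigenfunctions for decaying potentials \cite{KL3}. Chen and Wang \cite{CW} allowed certain nonnegative potentials which do not tend to infinity. Other contractivity properties, heat kernels and L\'evy-type processes are studied in \cite{KKL,KS,KRS}. In all these papers the negative part of $q$ is in the Kato class. Beyond that class we know of results for singularities of Hardy type \cite{JKS}, and of \cite{BBB}, where $\varphi_1$ is compared with $H^{-1}1$ on bounded domains for a class of singular form-bounded potentials.

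Under our assumptions $\varphi_1$ may be unbounded, $T_t$ need not act on $L^\infty$, and $Q$ need not control $\cE$. Nevertheless \eqref{eq:KK} survives, and its constants can be made independent of $q$. If $\lambda_1$ is an isolated eigenvalue, let $\gamma$ be its distance to the rest of the spectrum. In this case
\[
\Lambda(r)=\inf_{x\in\Rd}\mu(x,r)-\lambda_1
\]
is positive for every $r>0$, see \eqref{eq:gap}. We write $v_D=v_D^{\lambda_1}$. This function does not change when a constant is added to $q$.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $d$ and $\alpha$, with the following property. Let $\lambda_1$ be an isolated eigenvalue and let $r\ge\gamma^{-1/\alpha}$. Then $\varphi_1\in L^1$, and there is $x_0\in\Rd$ such that for all $x\in\Omega$ and $D=\Omega\cap B(x,r)$
\[
\frac{C^{-1}\,v_D(x)}{N_D\,(r+|x-x_0|)^{d+\alpha}}\le\frac{\varphi_1(x)}{\|\varphi_1\|_1}\le\frac{C\,v_D(x)}{N_D\,(r+|x-x_0|)^{d+\alpha}},
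\]
where $N_D=1+r^{-d-\alpha}\|v_D\|_1$. If $|x-x_0|\ge Cr$, then $1\le N_D\le C$.
\end{theorem}

If the constants may depend on $q$, one can use unit balls and drop $N_D$. The resulting estimate characterizes the spectral gap. Put $v(x)=v_{\Omega\cap B(x,1)}(x)$.

\begin{theorem}\label{th:iff}
Let $\lambda_1$ be an eigenvalue. Then (i) and (ii) below are equivalent.
\begin{itemize}
\item[(i)] $\lambda_1$ is isolated in the spectrum of $H$.
\item[(ii)] $\Lambda(2)>0$, and there is $C_q$ such that
\[
\frac{C_q^{-1}\,v(x)}{(1+|x|)^{d+\alpha}}\le\varphi_1(x)\le\frac{C_q\,v(x)}{(1+|x|)^{d+\alpha}},\qquad x\in\Omega .
\]
\end{itemize}
If $\Omega=\Rd$ and $q\ge0$, they are also equivalent to \eqref{eq:KK}.
\end{theorem}

We turn to IU. It makes the operators $T_t$ compact, so nothing is lost by assuming that $\lambda_1$ is isolated.

\begin{theorem}\label{th:IU}
Let $\lambda_1$ be an isolated eigenvalue. Then $(T_t)$ is IU if and only if both of the following conditions hold.
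\begin{itemize}
\item[(A)] $\mu(x,1)/\log|x|\to\infty$ as $|x|\to\infty$.
\item[(B)] For each $t>0$ there is $C_{q,t}$ such that $|T_t^Df(x)|\le C_{q,t}\|f\|_2\,v_D(x)$ for all $x\in\Omega$, $D=\Omega\cap B(x,1)$ and $f\in L^2(D)$.
\end{itemize}
Moreover, (B) holds whenever
\begin{equation}\label{eq:dini}
\int_0^1\frac{dr}{r\Lambda(r)}<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq:dini} asks for little more than logarithmic growth of $\Lambda(r)$ as $r\to0$. In the usual classes of potentials the growth is of order $r^{-\alpha}$.

\begin{corollary}\label{cor:IU}
Let $\lambda_1$ be an isolated eigenvalue. Suppose that the negative part of $q$ is $\cE$-form-bounded with relative bound less than one, or that $\alpha<d$ and $q(x)+C_H|x|^{-\alpha}$ is bounded below, where $C_H$ is the best constant in the Hardy inequality for $\cE$. Then $(T_t)$ is IU if and only if (A) holds.
\end{corollary}

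For $\Omega=\Rd$ and $0<\eps\le1$ we have $\inf_{B(x,1)}q\le\mu(x,1)\le C\eps^{-\alpha}+\sup_{B(x,\eps)}q$. Hence the corollary contains both the sufficient and the necessary condition of \cite[Theorems 3 and 4]{KK}. When \eqref{eq:dini} fails we have no more explicit form of (B). The next example shows that (B) cannot be omitted and that \eqref{eq:dini} is sharp as a condition on the size of $\Lambda$.

\begin{example}\label{ex:dini}
Let $\Lambda_0:(0,1]\to[1,\infty)$ be nonincreasing and unbounded, with $\Lambda_0(r)=O(\log^2r)$ as $r\to0$ and $\int_0^1(r\Lambda_0(r))^{-1}dr=\infty$. There are $\Omega$ and $q$ such that $H$ has compact resolvent, (A) holds and $\inf_{(0,1]}\Lambda/\Lambda_0>0$, but $(T_t)$ is not IU.
\end{example}

Our main tool extends to signed potentials the uniform estimate of $q$-harmonic functions in \cite[Theorem 6]{KK} and the uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. Let $\cF_D$ be the form domain of $H_D$ and $\cF=\cF_\Omega$. We call $f\in\cF$ \emph{$q$-harmonic} in $D$ if $Q(f,g)=0$ for all $g\in\cF_D$. For $\kappa\in(0,1]$ put
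\[
K(\kappa)=\begin{cases}1&\text{if } d+\alpha<3,\\ \log(2/\kappa)&\text{if } d+\alpha=3,\\ \kappa^{-(d+\alpha-3)/(2-\alpha)}&\text{if } d+\alpha>3.\end{cases}
\]

\begin{theorem}\label{th:harm}
Let $D=\Omega\cap B(z,r)$ and $\mu(D)>0$. Let $\kappa\in(0,1]$ be such that $\mu(S)\ge\kappa r^{-\alpha}$ for one of the two shells $S=\{y: sr<|y-z|<(s+\frac14)r\}$, $s\in\{\frac12,\frac34\}$. Let $f$ be $q$-harmonic in $D$ and put
\[
F(x)=\frac{v^0_D(x)}{1+r^{-d-\alpha}\|v^0_D\|_1}\int_{\Rd}\frac{|f(y)|\,dy}{(r+|y-z|)^{d+\alpha}} .
\]
Then $|f|\le CK(\kappa)F$ on $\Omega\cap B(z,r/2)$. If $f\ge0$, then also $f\ge C^{-1}F$ on $D$. The constant $C$ depends only on $d$ and $\alpha$.
\end{theorem}

Thus for $d=1$, and for $d=2$ with $\alpha<1$, the estimate is uniform over all sets and all real potentials. In no other case is this so.

\begin{example}\label{ex:tube}
Let $d+\alpha\ge3$. In Theorem \ref{th:harm} the factor $K(\kappa)$ cannot be replaced by one which is $o(K(\kappa))$ as $\kappa\to0$, even for $f\ge0$ and constant $q$.
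\end{example}

The plan of passing from a uniform local estimate to $\varphi_1$ and then to IU comes from \cite{Kw,KK}. There the local estimate rests on the barrier argument of Song and Wu \cite{SW}, which in \cite{KK} uses $q\ge0$. We replace it by duality and an energy estimate in terms of the $L^1$ norm. The proof uses the nonlocal localization formula (see \cite{LY,FLS}), a standard absorption iteration from elliptic regularity theory, and a rank one perturbation in the spirit of Doeblin's minorization. The idea of adapting a radial cut-off to the solution appears, for local equations, in Bella and Sch\"affner \cite{BS}. We construct ours from the maximal function. Condition (B) is derived from a super Poincar\'e inequality by Nash's argument, as in \cite{Co,CW}.

Section 2 collects the properties of the form $Q$. Theorem \ref{th:harm} is proved in Section 3, Theorems \ref{th:main} and \ref{th:iff} in Section 4, and Theorem \ref{th:IU} with its corollary in Section 5. The two examples are justified in Section 6.

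\section{Preliminaries}

The letters $C,c$ denote positive constants which depend only on $d$, $\alpha$ and their subscripts, and may vary from line to line. The subscript $q$ includes dependence on $\Omega$. We write $f\asymp g$ for $cg\le f\le Cg$. Functions are real and are extended by zero outside their domains. Put
\[
\beta=d+\alpha,\qquad p=\frac{2\beta}{2-\alpha},\qquad \omega(x)=(1+|x|)^{-\beta},\qquad \|f\|_*=\ip{\omega}{|f|}.
\]
We will use the elementary inequalities
\begin{gather}
\omega*\omega\le C\omega,\qquad \omega(x)\omega(y)\le\omega(x-y)\le(1+|y|)^\beta\omega(x),\label{eq:om}\\
\nu(x-y)\le C_\delta\,\omega(x)\omega(y)\qquad\text{if } |y|\le1,\ |x-y|\ge\delta .\label{eq:far}
\end{gather}
Our standing assumptions are preserved by translations, by adding constants to $q$, and by the scaling $(\Omega,q)\mapsto(r^{-1}\Omega,r^\alpha q(r\,\cdot))$, which multiplies spectra by $r^\alpha$.

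The closure of $Q$ is again denoted by $Q$. For a bounded Lipschitz function $\eta$ let
\[
\Gamma_\eta(f)=\frac12\iint(\eta(x)-\eta(y))^2f(x)f(y)\nu(x-y)\,dx\,dy .
\]
Then $|\Gamma_\eta(f)|\le\Gamma_\eta(|f|)\le C_\eta\|f\|_2^2$, and $\Gamma_\eta$ is increasing on nonnegative functions. We also need the form
\[
Q^*(f,g)=Q(f,g)+\cA\ip{\omega}{f}\ip{\omega}{g}.
\]
Elements of $\cF$ may have infinite energy $\cE$, so we check the usual rules.

\begin{lemma}\label{lm:form}
Let $D\subseteq\Omega$ be open, let $\eta,\zeta$ be bounded Lipschitz functions on $\Rd$, let $f,g\in\cF$, and let $P$ be $Q$ or $Q^*$.
\begin{itemize}
\item[(i)] Multiplication by $\eta$ is bounded on $\cF$, and maps $\cF_D$ into $\cF_{D\cap U}$ for every open $U\supset\supp\eta$. Moreover,
\begin{equation}\label{eq:IMS}
Q(\eta f)=Q(f,\eta^2f)+\Gamma_\eta(f).
\end{equation}
\item[(ii)] If $\supp\eta$ and $\supp\zeta$ are at positive distance, then
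\[
Q(\eta f,\zeta g)=-\iint(\eta f)(x)(\zeta g)(y)\nu(x-y)\,dx\,dy .
\]
\item[(iii)] If $f\in\cF_D$, then $|f|\in\cF_D$ and $P(|f|)\le P(f)$.
\item[(iv)] Let $\mu(D)>0$, $f\ge0$ and $w\in\cF_D$. If $P(w,h)\le P(f,h)$ for all nonnegative $h\in\cF_D$, then $w\le f$.
\end{itemize}
\end{lemma}

\begin{proof}
By mollification, the Lipschitz functions with compact support in $D$ belong to $\cF_D$, and they form a core. For such functions \eqref{eq:IMS} and (ii) follow by expanding the integrands.

To prove the boundedness in (i) we may assume that $Q\ge0$ and $|\eta|\le1/2$. Then $\tilde\eta=(1-\eta^2)^{1/2}$ is Lipschitz, and on the core
\[
Q(\eta f)\le Q(\eta f)+Q(\tilde\eta f)=Q(f)+\Gamma_\eta(f)+\Gamma_{\tilde\eta}(f)\le Q(f)+C_\eta\|f\|_2^2 .
\]
Now (i) and (ii) follow by density.

On the core $Q(f_+,f_-)=-\iint f_+(x)f_-(y)\nu(x-y)\,dx\,dy$. Since $\nu(x-y)\ge\cA\omega(x)\omega(y)$, we get $P(|f|)-P(f)=4P(f_+,f_-)\le0$. Lower semicontinuity of closed forms gives (iii).

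For (iv), approximate $w$ and $f$ by core functions $w_n\in\cF_D$ and $f_n\in\cF$. The functions $(w_n-|f_n|)_+$ are bounded in $\cF_D$ and converge in $L^2$ to $h=(w-f)_+$. Hence $h\in\cF_D$. By (iii), $P(h)=P(w-f,h)+P((w-f)_-,h)\le0$, so $h=0$.
\end{proof}

Fix a lattice $Z\subset\Rd$ and $\chi\in C_c^\infty(B(0,1/2))$ with $\sum_{z\in Z}\chi(x-z)^2=1$. Put $\chi_{z,r}(x)=\chi(x/r-z)$.

\begin{lemma}\label{lm:part}
Let $\lambda_1=0$ and $r,\rho\in(0,1]$. For $f\in\cF$,
\[
\Lambda(r)\|f\|_2^2\le\sum_{z\in Z}Q(\chi_{z,r}f)\le Q(f)+Cr^{-2}\rho^{2-\alpha}\|f\|_2^2+C\rho^{-\beta}\ip{|f|}{\omega*|f|}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from the definition of $\Lambda$. By Fatou's lemma it suffices to prove the second for $f\in C_c^\infty(\Omega)$. Sum \eqref{eq:IMS} over $z$ and note that
\[
\sum_z(\chi_{z,r}(x)-\chi_{z,r}(y))^2\le C\min(1,r^{-2}|x-y|^2).
\]
For $|x-y|\le\rho$ use $2|f(x)f(y)|\le f(x)^2+f(y)^2$. For $|x-y|>\rho$ use $\nu(x-y)\le C\rho^{-\beta}\omega(x-y)$.
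\end{proof}

Formula \eqref{eq:FK} is classical when $q$ is bounded on $D$. In general, exhaust $D$ by open sets $D_n\Subset D$. The union of the spaces $\cF_{D_n}$ is dense in $\cF_D$, so $T_t^{D_n}\to T_t^D$ strongly, and \eqref{eq:FK} holds a.e.\ by monotone convergence. Consequently $T_t^D$ improves positivity, and $v_D^\lambda$ and $T_t^Df$, $f\ge0$, increase with $D$. The Perron--Frobenius theorem gives the simplicity of $\lambda_1$ and the positivity a.e.\ of $\varphi_1$.

The functions $v_D^\lambda$, the functions $T_t^Df$ with $f\in L^2(D)$, and the $q$-harmonic functions in $D$ have continuous versions in $D$. This is the usual interior bootstrap. The kernel of $(1+(-\Delta)^{\alpha/2})^{-1}$ belongs to $L^1\cap L^s$ for some $s>1$, and away from the origin it is smooth with square integrable derivatives. So if $g\in L^2(\Rd)$ and both $g$ and $(-\Delta)^{\alpha/2}g$ are in $L^m_{\rm loc}(D)$, then Young's inequality lowers $1/m$ by a fixed amount for $g$, and for large $m$ it gives continuity. As $q$ is locally bounded, this step can be repeated. For $T_t^Df$ one applies it to all the functions $H_D^nT_t^Df$, $n\ge0$, at once. In particular, a.e.\ inequalities between such functions hold everywhere.

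Finally, let $\lambda_1$ be an isolated eigenvalue. Then $Q(f)-\lambda_1\|f\|_2^2\ge\gamma(\|f\|_2^2-\ip{f}{\varphi_1}^2)$, and therefore
\begin{equation}\label{eq:gap}
\mu(U)-\lambda_1\ge\gamma\Big(1-\int_U\varphi_1^2\Big)
\end{equation}
for every open $U$. The set $\Omega$ contains two balls at distance greater than $2r$, and each $B(x,r)$ misses one of them. Hence $\Lambda(r)>0$.

\section{Uniform estimates of $q$-harmonic functions}

By a \emph{cut-off for $[s,s+\ell]$} we mean a radial Lipschitz function $a:\Rd\to[0,1]$ which equals $1$ for $|x|\le s$ and $0$ for $|x|\ge s+\ell$. Put $I(\rho)=\int_\rho^2t^{2-\beta}dt$. For $\kappa,\rho,\sigma\in(0,1]$ we have
\begin{equation}\label{eq:I}
I(\kappa^{1/(2-\alpha)})\asymp K(\kappa),\qquad I(\sigma\rho)\le I(\rho)+\sigma^{-\beta}\rho^{3-\beta}\le C\sigma^{-\beta}I(\rho).
\end{equation}
The first lemma involves no equation. It is the source of the threshold $\beta=3$.

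\begin{lemma}\label{lm:cut}
Let $f\in L^2(\Rd)$ and $0<s<s+\ell\le1$. There is a cut-off $a$ for $[s,s+\ell]$ such that for all $\rho\in(0,1]$
\[
\Gamma_a(|f|)\le C\ell^{-2}\rho^{2-\alpha}\int_{s-\rho\le|x|\le s+\ell+\rho}f^2+C\ell^{-3}I(\rho)\|f\|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the image of the measure $|f|1_{B(0,3)}dx$ under $x\mapsto|x|$. Its mass $m$ is at most $C\|f\|_*$. By the Hardy--Littlewood maximal inequality on the line, there is an absolute constant $C_0$ such that
\[
E=\{t\in[s,s+\ell]:\ \pi([t-h,t+h])\le C_0mh/\ell\ \text{ for all }h>0\}
\]
has measure at least $\ell/2$. Put $a(x)=|E\cap(|x|,\infty)|/|E|$. This is a cut-off with Lipschitz constant at most $2/\ell$. Only pairs with $a(x)\ne a(y)$ contribute to $\Gamma_a(|f|)$, and for each such pair some $t\in E$ lies between $|x|$ and $|y|$.

If $|x-y|\le\rho$, then both points lie in the shell in the statement, and $2|f(x)f(y)|\le f(x)^2+f(y)^2$ gives the first term. The pairs with $|x-y|>1$ contribute at most $C\|f\|_*^2$ by \eqref{eq:far}.

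Now let $h/2<|x-y|\le h$, where $h=2^{-j}\in(\rho,1]$. Then $|x|\le2$, and
\[
\int_{B(x,h)}|f|\le\pi([t-2h,t+2h])\le2C_0mh/\ell .
\]
Integrating first in $y$ and then in $x$, we see that these pairs contribute at most $C\ell^{-3}h^{3-\beta}m^2$. The sum of $h^{3-\beta}$ over these $h$ is at most $CI(\rho)$.
\end{proof}

For $s\in\{\frac12,\frac34\}$ and $\delta=\frac1{28}$ put
\[
S=\{s<|x|<s+7\delta\},\qquad J_1=[s+2\delta,s+3\delta],\qquad J_2=[s+4\delta,s+5\delta].
\]
For subsolutions the $L^2$ term in Lemma \ref{lm:cut} can be removed.

\begin{lemma}\label{lm:cacc}
Let $\mu(S)\ge\kappa$, where $\kappa\in(0,1]$. Let $f\in\cF$ satisfy $Q(f,\eta^2f)\le0$ for all Lipschitz $\eta$ supported in $S$. Then each of the intervals $J_1$, $J_2$ has a cut-off $a$ with
\[
\Gamma_a(|f|)\le CK(\kappa)\|f\|_*^2 .
\]
\end{lemma}

\begin{proof}
For $n\ge0$ let
\[
S_n=\{s+2^{-n}\delta<|x|<s+7\delta-2^{-n}\delta\},\qquad M_n=\int_{S_n}f^2,\qquad \ell_n=2^{-n-2}\delta .
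\]
Apply Lemma \ref{lm:cut} to the two intervals of length $\ell_n$ adjacent to the interval of radii of $S_n$. The difference $\eta$ of the two cut-offs equals $1$ on $S_n$ and is supported in $S$. By \eqref{eq:IMS}, for $\rho\le\ell_n$,
\[
\kappa M_n\le Q(\eta f)\le\Gamma_\eta(|f|)\le C\ell_n^{-2}\rho^{2-\alpha}M_{n+1}+C\ell_n^{-3}I(\rho)\|f\|_*^2 .
\]
Take $\rho=(\eps\kappa\ell_n^2)^{1/(2-\alpha)}\le\ell_n$, where $\eps=\eps(d,\alpha)\le1$ is so small that the first term is at most $2^{-p-4}\kappa M_{n+1}$. By \eqref{eq:I},
\[
\kappa M_n\le2^{-p-4}\kappa M_{n+1}+C2^{(p+3)n}K(\kappa)\|f\|_*^2 .
\]
Since $M_n\le\|f\|_2^2$, iteration gives $\kappa M_0\le CK(\kappa)\|f\|_*^2$. It remains to apply Lemma \ref{lm:cut} to $J_1$ and $J_2$ with $\rho=\delta\kappa^{1/(2-\alpha)}$. The shells which occur there lie in the closure of $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:harm}]
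We may assume that $z=0$ and $r=1$. Let $G=H_D^{-1}$, and let $G^*$ be the inverse of the operator associated with $Q^*$ on $\cF_D$. By Lemma \ref{lm:form}(iv) with $f=0$, both preserve positivity. A direct computation, and the fact that $\omega\asymp1$ on $D$, give
\[
w:=G^*\omega=\frac{G\omega}{1+\cA\ip{\omega}{G\omega}}\asymp\frac{v_D^0}{1+\|v_D^0\|_1}.
\]
Thus $F\asymp\|f\|_*w$. If $f\ge0$, then $Q^*(f,h)=\cA\|f\|_*\ip{\omega}{h}=Q^*(\cA\|f\|_*w,h)$ for all $h\in\cF_D$. By Lemma \ref{lm:form}(iv), $f\ge\cA\|f\|_*w$. This is the lower bound.

For the upper bound let $\phi\in L^2(\Omega\cap B(0,1/2))$, $\phi\ge0$, and put $g=G^*\phi$. Then $g\ge0$ and $\|g\|_*=\ip{w}{\phi}$. If $\eta$ is bounded, Lipschitz and vanishes on $B(0,1/2)$, then $Q^*(g,\eta^2g)=\ip{\phi}{\eta^2g}=0$, and so $Q(g,\eta^2g)\le0$. Hence Lemma \ref{lm:cacc} applies to both $f$ and $g$. Let $a$ be the cut-off for $J_2$ which it gives for $f$, and let $1-b$ be the cut-off for $J_1$ which it gives for $g$. By \eqref{eq:IMS},
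\begin{equation}\label{eq:en}
Q(af)=\Gamma_a(f)\le CK(\kappa)\|f\|_*^2,\qquad Q(bg)\le\Gamma_b(g)\le CK(\kappa)\|g\|_*^2 .
\end{equation}
Since $Q(f,(1-b)g)=0$, we have
\begin{equation}\label{eq:split}
Q(af,g)=Q(af,bg)-Q((1-a)f,(1-b)g).
\end{equation}
The functions $af$ and $bg$ lie in $\cF_D$, where $Q\ge0$. So the first term is bounded by the Cauchy--Schwarz inequality and \eqref{eq:en}. The supports of $1-a$ and $1-b$ are at distance at least $\delta$. By Lemma \ref{lm:form}(ii) and \eqref{eq:far}, the second term is at most $C\|f\|_*\|g\|_*$ in absolute value. Therefore
\[
|\ip{f}{\phi}|=|Q^*(af,g)|\le|Q(af,g)|+\cA\|f\|_*\|g\|_*\le CK(\kappa)\|f\|_*\ip{w}{\phi}.
\]
As $\phi\ge0$ was arbitrary, $|f|\le CK(\kappa)\|f\|_*w$ on $\Omega\cap B(0,1/2)$.
\end{proof}

\section{Estimates of the first eigenfunction}

By Theorem \ref{th:harm} it remains to estimate $\omega*\varphi_1$. As in \cite{KL2}, the key property of the weight is $\omega*\omega\le C\omega$. We treat all eigenfunctions, since this is needed in Section 5.

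\begin{lemma}\label{lm:decay}
There is $M=M(d,\alpha)\ge1$ with the following property. Let $Hf=\lambda f$, $R\ge1$, and $\mu(y,1)\ge\lambda+M$ for $|y|>R$. Then
\begin{align}
\|f\|_{L^2(B(y,1/2))}&\le CM^{-1}\,\omega*|f|(y),&&|y|>R,\label{eq:d1}\\
\omega*|f|(x)&\le CR^\beta\|f\|_{L^1(B(0,R+1))}\,\omega(x),&&x\in\Rd .\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Let $M\ge1$ be arbitrary for the moment. For $|y|>R$ apply Theorem \ref{th:harm} to the potential $q-\lambda$ and $D=\Omega\cap B(y,1)$, with $\kappa=1$. Since $\|v_D^\lambda\|_2\le C/M$, we get \eqref{eq:d1} with $C$ independent of $M$. Splitting the next integral at $|y|=R$ and using \eqref{eq:om}, we obtain
\begin{align*}
\omega*|f|(x)&\le C\int\omega(x-y)\|f\|_{L^1(B(y,1/2))}\,dy\\
&\le CM^{-1}\,\omega*|f|(x)+CR^\beta\|f\|_{L^1(B(0,R+1))}\,\omega(x).
\end{align*}
The left-hand side is finite because $f\in L^2$. For large $M$ this gives \eqref{eq:d2}.
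\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\lambda_1=0$ and $r=1$, so that $\gamma\ge1$. Put $L=(2M)^{1/\alpha}$. If some ball of radius $L$ carries more than half of the measure $\varphi_1^2\,dx$, let $x_0$ be its centre. Otherwise choose $x_0$ arbitrarily. By \eqref{eq:gap},
\begin{equation}\label{eq:half}
\mu(y,L)\ge\tfrac12=ML^{-\alpha},\qquad|y-x_0|>2L .
\end{equation}
Let $m=\int_{B(x_0,3L)}\varphi_1$. We translate by $x_0$, scale by $L$, and apply Lemma \ref{lm:decay} with $R=2$. Since $L$ depends only on $d$ and $\alpha$, we get $\omega*\varphi_1(x)\le Cm\,\omega(x-x_0)$. The reverse inequality, with another constant, follows from \eqref{eq:om}. Integration in $x$ shows that $\|\varphi_1\|_1\asymp m$. Hence
\begin{equation}\label{eq:avg}
\omega*\varphi_1(x)\asymp\|\varphi_1\|_1\,\omega(x-x_0),\qquad x\in\Rd .
\end{equation}

Let $x\in\Omega$ and $D=\Omega\cap B(x,1)$. Then $\mu(D)\ge\Lambda(1)>0$. The two shells around $x$ in Theorem \ref{th:harm} are disjoint, so by \eqref{eq:gap} one of them satisfies $\mu(S)\ge1/2$. That theorem gives
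\[
\varphi_1(x)\asymp N_D^{-1}v_D(x)\,\omega*\varphi_1(x),
\]
and the estimate follows from \eqref{eq:avg}. If $|x-x_0|>2L$, then $\|v_D\|_1\le|D|/\mu(D)\le C$ by \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Assume (i). We know that $\Lambda(2)>0$. Undoing the scaling in \eqref{eq:avg}, we get $c_q\omega\le\omega*\varphi_1\le C_q\omega$. For $D=\Omega\cap B(x,1)$ we have $\|v_D\|_1\le C/\Lambda(1)$. Thus (ii) follows from Theorem \ref{th:harm} for the potential $q-\lambda_1$, with $\kappa=\min(1,\Lambda(1))$.

Suppose in addition that $\Omega=\Rd$ and $q\ge0$. Then $\lambda_1\ge0$ and $T_1^D$ is dominated by the stable semigroup, so $\|T_n^D1\|_\infty\le C_qe^{-n(\lambda_1+\Lambda(1))}$ for $n=0,1,\ldots$ Hence
\[
v_D^0\le v_D\le\sum_{n\ge0}e^{\lambda_1(n+1)}\|T_n^D1\|_\infty\int_0^1T_s^D1\,ds\le C_qv_D^0,
\]
and \eqref{eq:KK} follows.

We pass to the converse. If $\Lambda(2)>0$, then for every $z\in\Rd$
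\begin{equation}\label{eq:vL2}
v\le v_{\Omega\cap B(z,2)}\ \text{ on }\Omega\cap B(z,1),\qquad\|v_{\Omega\cap B(z,2)}\|_2\le C/\Lambda(2).
\end{equation}
So (ii) implies
\begin{equation}\label{eq:phiL2}
\|\varphi_1\|_{L^2(B(z,1))}\le C_q\omega(z),\qquad z\in\Rd .
\end{equation}
If $\Omega=\Rd$ and $q\ge0$, then \eqref{eq:KK} also implies \eqref{eq:phiL2}, because $v^0_{B(x,1)}\le C$. In this case $\Lambda(r)\ge cr^{-\alpha}-\lambda_1$. It is therefore enough to prove (i) assuming that $\omega*\varphi_1\le C_q\omega$ and that $\Lambda(r)>0$ for some $r\le1$. We normalize $\lambda_1=0$. Lemma \ref{lm:part} with small $\rho$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:conv}
\|f\|_2^2\le C_q\big(Q(f)+\|\omega*|f|\|_2^2\big),\qquad f\in\cF .
\end{equation}

Let $\widetilde H$ be the operator associated with $Q^*$ on $\cF$. For $\eps>0$ the resolvent $R_\eps=(\widetilde H+\eps)^{-1}$ preserves positivity, by Lemma \ref{lm:form}(iv) for $q+\eps$. On $\Omega$ we have $(\widetilde H+\eps)\varphi_1\ge\cA\|\varphi_1\|_*\,\omega$, so $R_\eps\omega\le C_q\varphi_1$. Let $Wf=\omega*f$. The operator $WR_\eps W$ has a symmetric nonnegative kernel, and
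\[
WR_\eps W\omega\le C_qW\varphi_1\le C_q\omega .
\]
By Schur's test $\|WR_\eps^{1/2}\|^2=\|WR_\eps W\|\le C_q$, uniformly in $\eps$. Hence $\|Wf\|_2^2\le C_qQ^*(f)$ for $f\in\cF$. We apply this to $|f|$ and use Lemma \ref{lm:form}(iii). Then \eqref{eq:conv} gives $\|f\|_2^2\le C_qQ^*(f)$. In particular $Q(f)\ge c_q\|f\|_2^2$ whenever $\ip{\omega}{f}=0$. So the spectral subspace of $H$ for $[0,c_q)$ is one-dimensional, which proves (i).
\end{proof}

\section{Intrinsic ultracontractivity of $T_t$}

\begin{proof}[Proof of Theorem \ref{th:IU}]
We normalize $\lambda_1=0$. Suppose that $(T_t)$ is IU and let $D=\Omega\cap B(x,1)$. Then $|T_t^Df|\le T_t|f|\le C_{q,t}\|f\|_2\varphi_1$. This and Theorem \ref{th:iff} give (B). By \eqref{eq:phiL2} we also get
\[
e^{-t\mu(x,1)}=\|T_t^D\|\le C_{q,t}\,\omega(x).
\]
So $\liminf_{|x|\to\infty}\mu(x,1)/\log|x|\ge\beta/t$ for every $t>0$, which is (A).

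In Steps 1--3 we assume (A) and (B) and prove IU. Fix $t>0$.

\emph{Step 1. The trace.} For $z\in Z$ let $U_z=\Omega\cap B(z,1/2)$. If $x\in U_z$, then $U_z\subset B(x,1)$. By (B) and \eqref{eq:vL2}, the Hilbert--Schmidt norm of $T_t^{U_z}$ is at most $C_{q,t}$. Hence, by (A),
\[
\sum_z\Tr T^{U_z}_{3t}\le C_{q,t}\sum_ze^{-t\mu(z,1)}<\infty .
\]
The map $f\mapsto(\chi_{z,1}f)_z$ is an isometry of $L^2(\Omega)$ into $\bigoplus_zL^2(U_z)$, and $\sum_zQ(\chi_{z,1}f)\le Q(f)+C\|f\|_2^2$ by Lemma \ref{lm:part}. By the min-max principle $H$ has discrete spectrum, and $\lambda_n+C$ is at least the $n$-th eigenvalue of $\bigoplus_zH_{U_z}$. Here $\lambda_n$ is the $n$-th eigenvalue of $H$. As $t$ was arbitrary,
\begin{equation}\label{eq:trace}
\sum_ne^{-s\lambda_n}<\infty,\qquad s>0 .
\end{equation}

\emph{Step 2. Averages of eigenfunctions.} Let $Hf=\lambda f$ and $\|f\|_2=1$. Put
\[
m(x)=\omega*|f|(x)+\|f\|_{L^2(B(x,2))}.
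\]
By (A), for each $\eps>0$ Lemma \ref{lm:decay} applies with $R=C_{q,\eps}e^{\eps\lambda}$. We have $\|f\|_{L^1(B(0,R+1))}\le CR^{d/2}$, and $\|f\|_{L^2(B(y,1/2))}\le1\le CR^\beta\omega(y)$ for $|y|\le R$. Therefore $m\le CR^{\beta+d/2}\omega$. With $\eps=t/(\beta+d/2)$ this reads
\begin{equation}\label{eq:m}
m(x)\le C_{q,t}\,e^{\lambda t}\omega(x),\qquad x\in\Rd .
\end{equation}

\emph{Step 3. Pointwise bounds.} Fix $x\in\Omega$ and $D=\Omega\cap B(x,1)$. In this step shells and cut-offs are centred at $x$, and $s=1/2$ in the definition of $J_1$, $J_2$. Let $a$ be the cut-off for $J_2$ which is linear in the radius on $J_2$. By \eqref{eq:IMS} and \eqref{eq:far},
\[
\|af\|_2\le m(x),\qquad Q(af)=\lambda\|af\|_2^2+\Gamma_a(f)\le C(1+\lambda)m(x)^2 .
\]
For $\phi\in L^2(\Omega\cap B(x,1/2))$, $\phi\ge0$, put
\[
h=H_D^{-1}\phi,\qquad g=\int_0^te^{\lambda u}T_u^D\phi\,du .
\]
Then $0\le g\le e^{\lambda t}h$, $\|h\|_1=\ip{v_D}{\phi}$ and $(H_D-\lambda)g=\phi-e^{\lambda t}T_t^D\phi$. Lemma \ref{lm:cacc}, applied to $h$ with $\kappa=\min(1,\Lambda(1))$, gives a cut-off $1-b$ for $J_1$ such that
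\[
\Lambda(1)\|bh\|_2^2\le Q(bh)=\Gamma_b(h)\le C_q\|h\|_1^2 .
\]
Let $Q_\lambda$ be the form of $H-\lambda$. Since $Q_\lambda(g,b^2g)=-e^{\lambda t}\ip{T_t^D\phi}{b^2g}\le0$, we get
\[
\|bg\|_2\le C_qe^{\lambda t}\|h\|_1,\qquad Q(bg)\le\lambda\|bg\|_2^2+\Gamma_b(g)\le C_q(1+\lambda)e^{2\lambda t}\|h\|_1^2 .
\]
As in \eqref{eq:split},
\begin{align*}
\ip{f-e^{\lambda t}T_t^D(af)}{\phi}&=Q_\lambda(af,g)\\
&=Q(af,bg)-\lambda\ip{af}{bg}-Q((1-a)f,(1-b)g).
\end{align*}
By the above bounds, Lemma \ref{lm:form}(ii) and \eqref{eq:far}, this is at most $C_q(1+\lambda)e^{\lambda t}m(x)\ip{v_D}{\phi}$ in absolute value. The function $a$ does not depend on $\phi$, so
\[
|f(x)|\le e^{\lambda t}|T_t^D(af)(x)|+C_q(1+\lambda)e^{\lambda t}m(x)v(x).
\]
Now (B), \eqref{eq:m} and Theorem \ref{th:iff} give $|f|\le C_{q,t}e^{3\lambda t}\varphi_1$. Expanding $\psi\in L^2(\Omega)$ in eigenfunctions, we obtain
\[
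|T_{4t}\psi|\le C_{q,t}\|\psi\|_2\,\varphi_1\sum_ne^{-t\lambda_n}.
\]
By \eqref{eq:trace}, $(T_t)$ is IU.

\emph{Step 4. Condition \eqref{eq:dini} implies (B).} Let $D=\Omega\cap B(x,1)$, $f\in\cF_D$ and $r\in(0,1]$. Lemma \ref{lm:part} with $\rho=r^{2/(2-\alpha)}$, and the inequality $\Lambda(1)\|f\|_2^2\le Q(f)$, give
\[
\Lambda(r)\|f\|_2^2\le C_qQ(f)+Cr^{-p}\|f\|_1^2 .
\]
For $\eps>0$ write $1=(1+\eps H_D)^{-1}1+\eps H_D(1+\eps H_D)^{-1}1$ on $D$. The first term is at most $\eps^{-1}v_D$. The operator $\eps H_D^{1/2}(1+\eps H_D)^{-1}$ has norm at most $\eps^{1/2}$. Pairing with $|f|$ and using Lemma \ref{lm:form}(iii), we get
\[
\|f\|_1\le\eps^{-1}\ip{|f|}{v_D}+C\eps^{1/2}Q(f)^{1/2}.
\]
Take $\eps=r^p$. Since $\Lambda(r)\ge\Lambda(1)$, there is $A=A_q$, independent of $x$, such that
\begin{equation}\label{eq:SP}
\|f\|_2^2\le\frac{A}{\Lambda(r)}Q(f)+Ar^{-3p}\ip{|f|}{v_D}^2,\qquad r\in(0,1].
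\end{equation}

Let $\psi\in L^2(D)$, $\psi\ge0$, $\ip{\psi}{v_D}=1$, and $y(t)=\|T_t^D\psi\|_2^2$. Then $y'=-2Q(T_t^D\psi)\le0$. Also $\ip{T_t^D\psi}{v_D}\le1$, because $T_t^Dv_D\le v_D$. As long as $y\ge2A$, we use \eqref{eq:SP} with $r=r(y)=(2A/y)^{1/(3p)}$ and obtain $-y'\ge A^{-1}y\Lambda(r(y))$. So if $y(t)\ge2A$, then
\[
t\le A\int_{y(t)}^\infty\frac{dy}{y\Lambda(r(y))}=3pA\int_0^{r(y(t))}\frac{dr}{r\Lambda(r)} .
\]
By \eqref{eq:dini}, $y(t)\le C_{q,t}$. Thus $\|T_t^D\psi\|_2\le C_{q,t}\ip{\psi}{v_D}$ for all $\psi\ge0$, and (B) follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:IU}]
It suffices to show that $\mu(x,r)\ge c_qr^{-\alpha}-C_q$. In the first case $Q(f)\ge c_q\cE(f,f)-C_q\|f\|_2^2$, and the claim follows by scaling. In the second case $Q(f)\ge h(f)-C_q\|f\|_2^2$, where $h(f)=\cE(f,f)-C_H\int|x|^{-\alpha}f^2$. The Sobolev--Hardy inequality of Frank, Lieb and Seiringer \cite{FLS} states that for $2<s<2d/(d-\alpha)$ and $f\in C_c^\infty(\Rd)$
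\[
\|f\|_s^2\le C_s\,h(f)^\theta\|f\|_2^{2-2\theta},\qquad\theta=\frac{d(s-2)}{\alpha s}.
\]
If $f$ is supported in a ball of radius $r$, then $\|f\|_2^2\le C_sr^{\alpha\theta}\|f\|_s^2$. Hence $h(f)\ge cr^{-\alpha}\|f\|_2^2$.
\end{proof}

\section{Potentials with deep narrow wells}

\begin{proof}[Justification of Example \ref{ex:dini}]
Put $a_n=\Lambda_0(8^{-n})$. Then $a_n\to\infty$, $a_n=O(n^2)$ and $\sum1/a_n=\infty$. Define $\eps_n$ by $\eps_n^d=\theta a_n2^{-n\beta}$, where $\theta>0$ is a small constant. Since $1<\beta/d<3$, there is $n_0\ge2$ such that $2\cdot8^{-n}\le\eps_n\le2^{-n}/8$ for $n\ge n_0$. All indices below are at least $n_0$. Let $e_1$ be a unit vector and let $\mu_0$ be the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ in the unit ball. Put
\[
B_n=B(2^{-n}e_1,\eps_n),\qquad U=\bigcup_nB_n,\qquad\Omega=U\cup\{|x|>2\}.
\]
Let $q=a_n-\mu_0\eps_n^{-\alpha}$ on $B_n$, and $q(x)=N+|x|$ for $|x|>2$, where $N$ is a large constant. Then $\mu(B_n)=a_n$, and
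\begin{equation}\label{eq:nm}
\nu(x-y)\asymp2^{\beta\min(n,m)},\qquad x\in B_n,\ y\in B_m,\ n\ne m .
\end{equation}

Write $f\in C_c^\infty(\Omega)$ as $f_\infty+\sum_nf_n$, where $f_n=f1_{B_n}$. By \eqref{eq:nm}, for $n\ne m$,
\[
|Q(f_n,f_m)|\le C\theta2^{-\beta|n-m|/2}\sqrt{a_na_m}\,\|f_n\|_2\|f_m\|_2\le C\theta2^{-\beta|n-m|/2}\sqrt{Q(f_n)Q(f_m)} .
\]
Also $|Q(f_\infty,f1_U)|\le C\|f_\infty\|_2\|f1_U\|_2$. So we can fix $\theta$ and $N$ such that
\[
Q(f)\ge\frac12\Big(Q(f_\infty)+\sum_nQ(f_n)\Big).
\]
Hence $H$ is positive and has compact resolvent. Clearly (A) holds. From now on constants may depend on $\Lambda_0$.

Let $f$ be supported in a ball of radius $r\le1$. Then $Q(f_\infty)\ge\mu_0r^{-\alpha}\|f_\infty\|_2^2$. If $\eps_n\ge2r$, then $Q(f_n)\ge\mu_0(1-2^{-\alpha})r^{-\alpha}\|f_n\|_2^2$. If $\eps_n<2r$, then $8^{-n}<r$ and $Q(f_n)\ge\Lambda_0(r)\|f_n\|_2^2$. Thus $\mu(x,r)\ge c\Lambda_0(r)$. Since $\Lambda(1)>0$, it follows that $\Lambda\ge c\Lambda_0$ on $(0,1]$, and also that $a_n-\lambda_1\asymp a_n$.

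Suppose that (B) holds. For $x\in U$ we have $\Omega\cap B(x,1)=U$, so $v=v_U$ on $U$. Put $G_V=(H_V-\lambda_1)^{-1}$. We have $e^{\lambda_1t}T_t^Uv_U\le v_U$ for all $t$, and (B) gives $e^{\lambda_1t}T_t^Uv_U\le Ce^{-t\Lambda(1)}v_U$ for $t\ge1$. Therefore
\begin{equation}\label{eq:life}
G_Uv_U\le Cv_U .
\end{equation}
Fix $k$ and put $U_k=\bigcup_{n>k}B_n$. If $g=G_U\phi$ and $V$ is $B_k$ or $U_k$, then Lemma \ref{lm:form}(i) and (ii) give
\begin{equation}\label{eq:dec}
g=G_V\big(\phi+\nu*(g1_{U\setminus V})\big)\qquad\text{on }V .
\end{equation}
By \eqref{eq:nm}, on $B_k$ the function $1+\nu*(v_U1_{U\setminus B_k})$ is comparable to a number $F_k$. So $v_U\asymp F_kv_{B_k}$ on $B_k$. Moreover,
\[
\|v_{B_k}\|_1\le\frac{C\eps_k^d}{a_k}\le C2^{-k\beta},\qquad\|v_{B_k}\|_2^2\ge\frac{c\eps_k^d}{a_k^2}\ge\frac{c2^{-k\beta}}{a_k},
\]
where the lower bound comes from projecting onto the first eigenfunction of $B_k$. The first estimate and \eqref{eq:nm} show that $1+\nu*(v_U1_{U\setminus U_k})\le CF_k$ on $U_k$. Hence $v_U\le CF_kv_{U_k}$ on $U_k$.

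Let $g_k=G_U(v_U1_{B_k})$. By \eqref{eq:dec} with $V=B_k$,
\[
\int_{B_k}g_k\ge\ip{v_U}{v_{B_k}}\ge cF_k2^{-k\beta}/a_k .
\]
By \eqref{eq:dec} with $V=U_k$ we then get $g_k\ge cF_kv_{U_k}/a_k\ge cv_U/a_k$ on $U_k$. Summing over $k$, we find that $G_Uv_U\ge cv_U\sum_{k<n}1/a_k$ on $B_n$. For large $n$ this contradicts \eqref{eq:life}. So (B) fails, and by Theorem \ref{th:IU} the semigroup is not IU.
\end{proof}

\begin{proof}[Justification of Example \ref{ex:tube}]
Here $d\ge2$. Write $x=(x_1,x')$ and let $B'$ be the unit ball of $\R^{d-1}$. With the unitary Fourier transform put
\[
E(k)=\inf\int_{\R^{d-1}}(k^2+|\xi|^2)^{\alpha/2}|\hat\psi(\xi)|^2d\xi ,
\]
the infimum being over Lipschitz $\psi$ with compact support in $B'$ and $\|\psi\|_2=1$. The function $E$ increases with $|k|$. The integral is a Dirichlet form, so we may restrict the infimum to $\psi\ge0$.

Let $0<k\le1$. For nonnegative near-minimizers the integral $\int|\xi|^\alpha|\hat\psi|^2$ is bounded, so Nash's inequality gives $\|\psi\|_1\ge c$. Hence $|\hat\psi|\ge c$ on $B'$. By concavity of $s\mapsto s^{\alpha/2}$,
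\[
E(k)-E(0)\ge ck^2J(k),\qquad J(k)=\int_{B'}(k^2+|\xi|^2)^{\alpha/2-1}d\xi .
\]
We have $J(k)\ge c$, and $J(k)\ge c\log(2/k)$ if $d+\alpha=3$.

For small $\eps$ let $\Omega=\R\times\eps B'$, $q=-E(0)\eps^{-\alpha}$ and $D=\Omega\cap B(0,1)$. Let $\tilde g$ be the Fourier transform of $g\in C_c^\infty(\Omega)$ in the first variable. Then
\[
Q(g)\ge\eps^{-\alpha}\int_{\R}(E(\eps\xi_1)-E(0))\|\tilde g(\xi_1,\cdot)\|_2^2\,d\xi_1\ge0 .
\]
If $g$ is supported in $D$, then $\|\tilde g(\xi_1,\cdot)\|_2^2\le\|g\|_2^2/\pi$. So at least half of the mass of $|\tilde g|^2$ lies in $\{|\xi_1|\ge1/2\}$, and $\mu(D)\ge c\eps^{2-\alpha}J(\eps)$. Thus the assumptions of Theorem \ref{th:harm} hold with $\kappa=c\eps^{2-\alpha}$, and
\begin{equation}\label{eq:small}
\|v_D^0\|_1\le|D|/\mu(D)\le C\eps^{d+\alpha-3}/J(\eps)\le C/K(\kappa).
\end{equation}

Let $\psi_0\ge0$ be the first Dirichlet eigenfunction of $(-\Delta)^{\alpha/2}$ in $B'$, with $\int\psi_0=1$. The function $f_0(x)=\eps^{1-d}\psi_0(x'/\eps)$ satisfies $(-\Delta)^{\alpha/2}f_0+qf_0=0$ in $\Omega$ in the sense of distributions, and $\int_{B(0,1/2)}f_0\asymp\|f_0\|_*\asymp1$. Let $\zeta_R=\zeta_R(x_1)$ be smooth and compactly supported in $x_1$, with $0\le\zeta_R\le1$ and $\zeta_R=1$ on $[-R,R]$. Then
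\[
f=\zeta_Rf_0-H_D^{-1}\big(\nu*((1-\zeta_R)f_0)\big)
\]
belongs to $\cF$ and is $q$-harmonic in $D$. It is nonnegative by Lemma \ref{lm:form}(iv). Since $\|f-f_0\|_*\to0$ as $R\to\infty$, for large $R$ we still have $\int_{B(0,1/2)}f\asymp\|f\|_*\asymp1$. Suppose that $f\le K'F$ on $\Omega\cap B(0,1/2)$, with $F$ as in Theorem \ref{th:harm}. Integration gives $c\le K'\|v_D^0\|_1$, and so $K'\ge cK(\kappa)$ by \eqref{eq:small}.
\end{proof}

\end{document}
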